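\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\Lb}{\bar L_3}
\newcommand{\Nt}{\tilde N_c}

\begin{document}

\begin{center}
{\Large\bf Sharp bounds on the scalar and pseudoscalar sector\\[2mm]
of five-dimensional models of chiral symmetry breaking}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which chiral lagrangians can arise from five-dimensional models where the chiral symmetry is broken by a bulk scalar. For any warp factor, dilaton, position-dependent scalar mass and IR-boundary potential, the combination $\Lb=L_3+3L_2$ satisfies $0<\Lb<L_5$ and $2L_5-\Lb<4L_8<L_5^2/\Lb$. Every set of values allowed by these inequalities is realized by some model. The upper bound extends to convex bulk potentials and to all Euclidean momenta, where it relates the scalar form factor of the pseudo-Goldstone bosons to the scalar and pseudoscalar correlators. For AdS$_5$ we obtain the three coefficients in closed form, and we find the bulk quartic coupling required by the dimension-six term of the QCD correlators.
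\end{abstract}

\section{Introduction}

Models inspired by the AdS/CFT correspondence \cite{adscft} describe the mesons of large-$N_c$ QCD as Kaluza-Klein (KK) modes of a few five-dimensional fields. In the simplest one, the chiral symmetry is gauged in a slice of AdS$_5$ and broken by a scalar \cite{EKSS,DP1}. Its many variants add a dilaton \cite{KKSS}, a bulk potential \cite{GKK} or a position-dependent scalar mass \cite{CCW}. They contain free functions, so one would like to know which predictions survive when these functions are left arbitrary.

The scalar and pseudoscalar sector of the AdS$_5$ model was worked out by Da Rold and Pomarol \cite{DP2}. They calculated the correlators, the scalar form factor of the pseudo-Goldstone bosons (PGBs) and the contributions to the coefficients $L_3$, $L_5$ and $L_8$ of the chiral lagrangian \cite{GL}. The coefficients were found numerically, and $L_{5,8}$ also analytically for a large condensate. Later derivations express the ${\cal O}(p^4)$ lagrangian through bulk integrals and KK sums \cite{DPW,HMM}. The geometry-independent statements about the $L_i$ that we know of come from large-$N_c$ counting or from the gauge sector \cite{HMM,HS,CSZ,HY,ACGR}:
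\begin{equation}\label{known}
L_2=2L_1\,,\qquad L_4=L_6=0\,,\qquad L_{10}=-L_9\,,\qquad 0<4L_2<L_9\, .
\end{equation}
They leave $L_5$ and $L_8$ free.

Here we will find all the remaining restrictions. Define $\Lb=L_3+3L_2$. We will show that every model with a quadratic bulk potential obeys
\begin{equation}\label{main}
\boxed{\ 0<\Lb<L_5\,,\qquad 2L_5-\Lb\ <\ 4L_8\ <\ \frac{L_5^2}{\Lb}\ }
\end{equation}
and that any coefficients obeying Eqs.~(\ref{known}) and (\ref{main}) come from one of these models. The lower bound on $L_8$ also holds for concave bulk potentials. The upper bound holds for convex ones, and it is the zero-momentum case of an inequality valid at all Euclidean momenta, Eq.~(\ref{allp}). We will also give the exact coefficients of the model of Ref.~\cite{DP2}, and determine which bulk potential removes a mismatch with QCD found there.

\section{A class of five-dimensional models}

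We consider U(3)$_L\otimes$U(3)$_R$ gauge fields and a bifundamental scalar on an interval $z_0\le z\le z_1$, with
\begin{equation}\label{action}
\begin{aligned}
{\cal L}_5&=\Tr\Big[-\frac{k(z)}{4}\big(L_{MN}L^{MN}+R_{MN}R^{MN}\big)+\frac{h(z)}{2}|D_M\Phi|^2-W(z,\Phi^\dagger\Phi)\Big]\,,\\
{\cal L}_{\rm IR}&=-\Tr W_1(\Phi^\dagger\Phi)\big|_{z_1}\, .
\end{aligned}
\end{equation}
Here $D_M\Phi=\partial_M\Phi+iL_M\Phi-i\Phi R_M$, and indices are contracted with the flat metric. The functions $k$ and $h$ are smooth, positive and otherwise arbitrary. For instance, a warp factor $a$ and a dilaton $\phi$ give $k=M_5ae^{-\phi}$ and $h=M_5a^3e^{-\phi}$. At $z_0$ the fields are fixed by the external sources, and at $z_1$ they vary freely. We work at tree level. We leave out the U(1)$_A$ anomaly, and with it $L_7$.\footnote{The inequalities are derived for finite $z_0$ and $z_1$. Their non-strict versions therefore hold when the UV regulator is removed, and in soft-wall limits, whenever these limits exist.}

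A prime will denote $\partial_z$ and a dot the derivative with respect to $\Phi^\dagger\Phi$. Integrals without limits are over $z_0\le z\le z_1$. In the chiral limit the vacuum $\Phi=v(z)$ satisfies
\begin{equation}\label{vac}
(hv')'=2\dot Wv\,,\qquad v(z_0)=0\,,\qquad \big[hv'+2\dot W_1v\big]_{z_1}=0\, .
\end{equation}
We assume that $v>0$ for $z>z_0$, and that the vacuum is stable, meaning that all scalar resonances have positive squared mass. Let us define
\begin{equation}
w=2hv^2\,,\qquad q=8\ddot Wv^4\,,\qquad q_1=8\ddot W_1v^4\big|_{z_1}\, .
\end{equation}
We call a model {\it quadratic} if $q=0$, {\it concave} if $q\le0$, and {\it convex} if $q\ge0$ and $q_1\ge0$. Stability under $\delta\Phi\propto v$ requires $q_1+\int q>0$. Concave models thus have $q_1>0$, and quadratic models are both concave and convex.

The model of Ref.~\cite{DP2} is quadratic. For $z_0\to0$ it has
\begin{equation}\label{ads}
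k=\frac{\Nt}{z}\,,\qquad w=\frac{2\Nt\xi^2z^3}{z_1^6}\,,\qquad q_1=\frac{16\lambda\xi^4}{z_1^4}\,,\qquad \Nt=\frac{N_c}{12\pi^2}\, ,
\end{equation}
where $\xi$ measures the condensate and $\lambda$ is the quartic coupling on the IR-boundary.

The PGB profile $\alpha(z)$ is the solution of $(k\alpha')'=w\alpha$ with $\alpha(z_0)=1$ and $\alpha'(z_1)=0$. Integrating this equation from $z_1$ shows that $\alpha$ is positive and strictly decreasing. The decay constant is $F^2=\int(k\alpha'^2+w\alpha^2)=-k\alpha'|_{z_0}$. As was done for AdS$_5$ in Ref.~\cite{GR}, we introduce a second profile $\eta$:
\begin{equation}\label{first}
\alpha'=-\frac{F^2\eta}{k}\,,\qquad \eta'=-\frac{w\alpha}{F^2}\,,\qquad \alpha(z_0)=\eta(z_0)=1\,,\qquad \eta(z_1)=0\, .
\end{equation}
We will also need
\begin{equation}
m(z)=\frac1{F^2}\int_{z_0}^z w\alpha^2\,,\qquad \gamma=m(z_1)\, .
\end{equation}
Eq.~(\ref{first}) gives $dm=\alpha\,d(1-\eta)$. Hence $m$ is a strictly concave function of $1-\eta\in[0,1]$, which starts at zero with unit slope and ends at $\gamma$. It lies above its chord and below its initial tangent:
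\begin{equation}\label{chord}
0<\gamma<1\,,\qquad \gamma\,(1-\eta)<m<1-\eta\quad\text{for }z_0<z<z_1\, .
\end{equation}
These two inequalities will become the two bounds on $L_8$.

\section{Scalar and pseudoscalar fluctuations}

We take the gauge $L_5=R_5=0$, define $V_\mu,A_\mu=(L_\mu\pm R_\mu)/2$, and use the remaining $z$-independent transformations to make $\Phi(z_1)$ hermitian. The PGB matrix $U=u^2$ then enters through a chiral rotation of the UV values of the fields \cite{HMM,HS}. With $\Phi=v+S+iP$ we have
\begin{equation}\label{uv}
A_\mu\big|_{z_0}=\frac{u_\mu}{2}\,,\qquad 2hv'(S+iP)\big|_{z_0}=\frac{F^2}{2}(\chi_S+i\chi_P)\, .
\end{equation}
Here $u_\mu=-iu^\dagger(D_\mu U)u^\dagger$, and the hermitian matrices $\chi_{S,P}$ are defined by $\chi_S+i\chi_P=2u^\dagger\chi u^\dagger$ with $\chi=2B_0(s+ip_s)$. The normalization of the sources $s$ and $p_s$ has been absorbed in $B_0$.

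At lowest order $V_\mu$ is constant in $z$ and $A_\mu=\alpha u_\mu/2$. The lagrangian reduces to
\begin{equation}\label{L2}
\int\Tr\big[kA_\mu'A'^\mu+wA_\mu A^\mu\big]+hv'\Tr S\big|_{z_0}=\frac{F^2}{4}\Tr\big[u_\mu u^\mu+\chi_S\big]\, ,
\end{equation}
which is the standard ${\cal O}(p^2)$ term. The kinetic term of $\Phi$ couples $\sigma=S/v$ and $\theta=P/v$ to the PGBs:
\begin{equation}\label{cubic}
{\cal L}_{\rm int}=\tfrac12w\alpha^2\Tr[\sigma\,u_\mu u^\mu]-\tfrac12w\alpha\Tr[\theta\,\nabla_\mu u^\mu]\, .
\end{equation}

For each flavor component, the remaining terms up to second order in $S$ at Euclidean momentum $p$ are
\begin{equation}\label{I}
I=-\frac12\int\big(hS'^2+2\dot WS^2\big)-\dot W_1S^2\big|_{z_1}
-\frac14\int(q+p^2w)\sigma^2-\frac{q_1}{4}\sigma^2\big|_{z_1}+\frac12\int\rho\,\sigma\, .
\end{equation}
The bulk and boundary sources are
\begin{equation}\label{src}
\rho=w\alpha^2u_\mu u^\mu\,,\qquad j_0\equiv2hv'S\big|_{z_0}=\tfrac12F^2\chi_S\, .
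\end{equation}
By stability, the classical solution is the maximum of $I$.

It is useful to rewrite $I$ in terms of a flux, as in Thomson's principle of electrostatics. Let $T(z)=\int_z^{z_1}dz/w$. The function $vT$ solves the linear equation $(hS')'=2\dot WS$, vanishes at $z_1$, and satisfies $2hv'\,vT=1$ at $z_0$. We can therefore write $\sigma=j_0T+\tilde\sigma$, with $\tilde\sigma$ regular at $z_0$. After integrating by parts and using Eq.~(\ref{vac}), the first two terms of Eq.~(\ref{I}) become
\begin{equation}\label{red}
Cj_0^2+\frac12j_0\tilde\sigma(z_1)-\frac14\int w\tilde\sigma'^2\, ,
\end{equation}
where $C$ is their value for $S=vT$. Now take any smooth function $j(z)=j_0+{\cal O}((z-z_0)^2)$. Then
\begin{equation}\label{id}
\begin{aligned}
I={}&Cj_0^2+\frac14\int\frac{j^2-j_0^2}{w}-\frac14\int\frac{(j+w\sigma')^2}{w}\\
&+\int\Big[\frac12(\rho-j')\sigma-\frac14(q+p^2w)\sigma^2\Big]+\Big[\frac12j\sigma-\frac{q_1}{4}\sigma^2\Big]_{z_1}\, .
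\end{aligned}
\end{equation}
To check this identity, insert $w\sigma'=w\tilde\sigma'-j_0$ and integrate $(j-j_0)'\sigma$ by parts. There is no boundary term at $z_0$, all dependence on $j-j_0$ cancels, and Eq.~(\ref{red}) is recovered. The constant $C$ is common to $S$ and $P$ and will drop out of our results.

\subsection{The two-point correlators}

We normalize the correlators by ${\cal L}_{\rm eff}=\frac12\Pi_S\Tr s^2+\frac12\Pi_P\Tr p_s^2$. The scalar one is then $\Pi_S=8B_0^2F^4\max I/j_0^2$, evaluated at $\rho=0$.

For $\Pi_P$ it is simpler not to separate the PGB. We leave $\theta(z_1)$ free and set $A_\mu=\partial_\mu\psi/2$, with $\psi(z_0)=0$. The quadratic action $I_P$ is given by Eq.~(\ref{id}) with $\sigma\to\theta$, $j_0=F^2\chi_P/2$ and $q=q_1=\rho=0$, and with $p^2w\theta^2$ replaced by $p^2[w(\theta+\psi)^2+k\psi'^2]$. If $j(z_1)=0$ we have $\int j'\theta=\int[j'(\theta+\psi)+j\psi']$. Completing the squares in $\theta+\psi$ and $\psi'$ gives
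\begin{equation}
I_P\le Cj_0^2+\frac14\int\frac{j^2-j_0^2}{w}+\frac{E[j]}{4p^2}\,,\qquad
E[j]\equiv\int\Big(\frac{j'^2}{w}+\frac{j^2}{k}\Big)\, .
\end{equation}
Equality holds for the classical solution with $j=-w\theta'$, since its equations of motion give $j'=-p^2w(\theta+\psi)$, $j=-p^2k\psi'$ and $j(z_1)=0$. The on-shell action is thus the minimum over $j$ of the right-hand side.

Write $j=j_0(\eta+\zeta)$, where $\zeta$ vanishes at both ends. Eq.~(\ref{first}) implies $E[\eta+\zeta]=1/F^2+E[\zeta]$, and the first term produces the PGB pole. We obtain
\begin{equation}\label{PiP}
\Pi_P=\frac{2B_0^2F^2}{p^2}+8B_0^2F^4\Big(C+\frac14N[\eta]\Big)\, ,
\end{equation}
where
\begin{equation}\label{N}
N[g]=\min_\zeta\left\{\int\frac{(g+\zeta)^2-1}{w}+\frac{E[\zeta]}{p^2}\right\}\, .
\end{equation}
The minimizer $\zeta_g$ solves
\begin{equation}\label{zeta}
\Big({\cal H}+\frac{p^2}{w}\Big)\zeta_g=-\frac{p^2g}{w}\,,\qquad {\cal H}=-\partial_z\frac1w\partial_z+\frac1k\,,\qquad \zeta_g(z_0)=\zeta_g(z_1)=0\, .
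\end{equation}
Since $w\sim(z-z_0)^2$, it behaves as $\zeta_g={\cal O}((z-z_0)^2)$, as required in Eq.~(\ref{id}). For $p\to0$ we have $\zeta_g\to0$ and $N[g]\to\int(g^2-1)/w$.

As a first application we consider large momentum in AdS$_5$, with $z_0\to0$. Let $c_6^P$ and $c_6$ be the coefficients of $1/p^4$ in $\Pi_S-\Pi_P$ and in $\Pi_V-\Pi_A$. Ref.~\cite{DP2} found $c_6^P=12c_6$, to be compared with $c_6^P=3c_6$ in QCD, and suggested that a bulk potential could improve the agreement. Let us add $M_5a^5\lambda_4(\Phi^\dagger\Phi)^2$ to $W$, which gives $q=4\lambda_4w^2/k$.

The fields are concentrated at $z\sim1/p$, where $q$ and the term $j^2/k$ are small perturbations. Without these two terms the scalar and pseudoscalar problems differ only in their IR conditions, whose effect is exponentially small. In particular, the change in $w$ due to $\lambda_4$ cancels in $\Pi_S-\Pi_P$ at leading order. The common unperturbed solution is $j=\frac12j_0x^2K_2(x)$ and $\sigma=-j'/(p^2w)$, with $x=pz$. Evaluating the two perturbations on it, we get
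\begin{equation}
\Pi_S-\Pi_P\simeq-\frac{B_0^2F^4}{2\Nt p^4}\int_0^\infty\! dx\,x^5\big(K_2^2+4\lambda_4K_1^2\big)
=-\frac{16}{5}\,(1+\lambda_4)\,\frac{B_0^2F^4}{\Nt p^4}\, .
\end{equation}
For $\lambda_4=0$ and $B_0F^2=2\sqrt3\Nt\xi/z_1^3$ this is the result of Ref.~\cite{DP2}. At fixed condensate $c_6$ does not depend on $\lambda_4$, so
\begin{equation}\label{ope}
c_6^P=12\,(1+\lambda_4)\,c_6\, .
\end{equation}
The QCD ratio requires $\lambda_4=-3/4$. Higher powers of $\Phi^\dagger\Phi$ do not contribute at this order, and therefore no convex potential in AdS$_5$ can remove the mismatch.

\subsection{Scalar exchange and the form factor}

With both sources of Eq.~(\ref{src}) present, integrating out $S$ gives
\begin{equation}\label{ell}
\max I=\Tr\Big[\ell_3(p)\,(u_\mu u^\mu)^2+\ell_5(p)\,u_\mu u^\mu\chi_S+\frac{\Pi_S}{32B_0^2}\,\chi_S^2\Big]\, .
\end{equation}
For an on-shell massless PGB, $A_\mu=\alpha u_\mu/2$ solves the linearized equations exactly. Eq.~(\ref{ell}) therefore describes on-shell PGB pairs at any momentum transfer. Let $M_n$, $F_n$ and $G_n$ be the masses, decay constants and couplings to two PGBs of the scalar resonances, normalized as in Ref.~\cite{DP2}. Then
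\begin{equation}\label{l35}
\ell_3=\frac{F^4}{8}\sum_n\frac{G_n^2}{p^2+M_n^2}\,,\qquad
\ell_5=\frac{F^2}{8B_0}\sum_n\frac{G_nF_nM_n}{p^2+M_n^2}=\frac{F^2}{4p^2}\big[1-{\cal F}^S_\pi(p)\big]\, .
\end{equation}
The first function is the scalar-exchange part of the four-PGB amplitude. The second gives the scalar form factor ${\cal F}^S_\pi$. We also define
\begin{equation}
\ell_8=\frac1{32B_0^2}\Big[\Pi_S-\Pi_P+\frac{2B_0^2F^2}{p^2}\Big]\, .
\end{equation}

\section{Bounds on the PGB interactions}

The three functions can be collected in the polynomial
\begin{equation}
Q(t)=4\ell_8\,t^2-2\ell_5\,t+\ell_3\, .
\end{equation}
Let $I_t$ be the functional (\ref{I}) with $j_0=F^2t$ and $\rho=-w\alpha^2$. Eqs.~(\ref{PiP}) and (\ref{ell}) give
\begin{equation}\label{Q}
Q(t)=\max I_t-F^4t^2\Big(C+\frac14N[\eta]\Big)\, .
\end{equation}
Clearly $Q(0)=\ell_3>0$. We now show that $Q(\gamma)<0$ in every convex model.

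Define $f=1-m/\gamma$, which goes from $1$ at $z_0$ to $0$ at $z_1$. In Eq.~(\ref{id}) with $t=\gamma$ we choose $j=\gamma F^2(f+\zeta_f)$. Then $j(z_1)=0$ and $\rho-j'=-\gamma F^2\zeta_f'$. The terms containing $q$, $q_1$ and $(j+w\sigma')^2$ are not positive. Dropping them, completing the square in $\sigma$ and using $\int\zeta_f'^2/w\le E[\zeta_f]$, we find $\max I_\gamma\le\gamma^2F^4(C+N[f]/4)$. Therefore
\begin{equation}\label{Qg}
Q(\gamma)\le-\frac{\gamma^2F^4}{4}\big(N[\eta]-N[f]\big)\, .
\end{equation}

To determine the sign of the right-hand side, set $b=\eta-f$. Because $\zeta_g$ is a minimizer, the derivative of $N[g]$ in the direction $b$ is $2\int b\,(g+\zeta_g)/w$. This is linear in $g$, and integrating it from $f$ to $\eta$ gives
\begin{equation}\label{diff}
N[\eta]-N[f]=\int\frac{b\,(\eta+f+\zeta_\eta+\zeta_f)}{w}=\int\frac{(\eta+f)\,e}{w}\,,\qquad e\equiv b+\zeta_b\, .
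\end{equation}
The last step uses $\int b\,\zeta_g/w=\int g\,\zeta_b/w$, which holds because the operator in Eq.~(\ref{zeta}) is symmetric. The function $e$ vanishes at both ends. From Eq.~(\ref{first}) we have ${\cal H}\eta=0$ and $(f'/w)'=2\alpha\eta/(\gamma k)$, so that
\begin{equation}\label{maxp}
\Big({\cal H}+\frac{p^2}{w}\Big)e={\cal H}b=\frac{2\alpha\eta-\gamma f}{\gamma k}\, .
\end{equation}
Since $\alpha$ decreases,
\begin{equation}
\gamma f(z)=\frac1{F^2}\int_z^{z_1}w\alpha^2\le\alpha(z)\,\eta(z)\, ,
\end{equation}
and the right-hand side of Eq.~(\ref{maxp}) is positive in the interior. At an interior minimum with $e\le0$ the left-hand side could not be positive. Hence $e>0$ in the interior, Eq.~(\ref{diff}) is positive, and $Q(\gamma)<0$. The inequality stays strict at $p=0$, where Eq.~(\ref{diff}) becomes $\int(\eta^2-f^2)/w$, which is positive by Eq.~(\ref{chord}).

Since $Q$ changes sign, its discriminant is positive: $\ell_5^2>4\ell_3\ell_8$. In terms of observables, every convex model satisfies at every Euclidean momentum
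\begin{equation}\label{allp}
\boxed{\ \frac{4B_0^2}{p^4}\big[1-{\cal F}^S_\pi(p)\big]^2>\Big[\Pi_S-\Pi_P+\frac{2B_0^2F^2}{p^2}\Big]\sum_n\frac{G_n^2}{p^2+M_n^2}\ }
\end{equation}
The Cauchy-Schwarz inequality applied to Eq.~(\ref{l35}) goes in the opposite direction, with the bracket on the right replaced by the scalar sum $\sum_nF_n^2M_n^2/(p^2+M_n^2)$. Eq.~(\ref{allp}) says that in five dimensions, subtracting the massive pseudoscalars from this sum is always enough to reverse the inequality.

\subsection{The coefficients of the chiral lagrangian}

The lowest-order gauge profiles extremize Eq.~(\ref{L2}), so their corrections first contribute at ${\cal O}(p^6)$. Inserting them in the Yang-Mills term gives the usual gauge contributions \cite{HMM,HS}
\begin{equation}\label{gauge}
2L_1=L_2=-\frac13L_3^{\rm gauge}=\frac1{16}\int k\,(1-\alpha^2)^2\,,\qquad L_9=-L_{10}=\frac14\int k\,(1-\alpha^2)\, .
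\end{equation}
The scalars add only the single-trace terms of Eq.~(\ref{ell}). The pseudoscalars add only $\Tr\chi_P^2$, since the lowest-order equation of motion sets $\nabla_\mu u^\mu=\chi_P/2$ in Eq.~(\ref{cubic}). Eq.~(\ref{known}) follows, together with
\begin{equation}
\Lb=\ell_3(0)\,,\qquad L_5=\ell_5(0)\,,\qquad L_8=\ell_8(0)\, .
\end{equation}
In particular, $4L_8<L_5^2/\Lb$ in all convex models.

In a quadratic model we can evaluate $Q$ exactly at $p=0$. Choosing $j=F^2(t-m)$ in Eq.~(\ref{id}) makes $\rho-j'$ vanish. The maximum is reached for $w\sigma'=-j$ and $q_1\sigma(z_1)=j(z_1)$, and Eq.~(\ref{Q}) becomes
\begin{equation}\label{Q0}
Q(t)=\int d\nu\,\big[(t-m)^2-t^2\eta^2\big]\,,\qquad
\int d\nu\,X\equiv\frac{F^4}{4}\Big[\int\frac{X}{w}+\frac{X(z_1)}{q_1}\Big]\, .
\end{equation}
The sums over both KK towers thus reduce to three integrals with the same positive measure:
\begin{equation}\label{mom}
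\Lb=\int d\nu\,m^2\,,\qquad L_5=\int d\nu\,m\,,\qquad 4L_8=\int d\nu\,(1-\eta^2)\, .
\end{equation}
Since $0<m\le\gamma<1$, we get $0<\Lb<L_5$. Since $1-m>\eta\ge0$ by Eq.~(\ref{chord}), we also get
\begin{equation}\label{lower}
4L_8-2L_5+\Lb=Q(1)>0\, .
\end{equation}
This completes the derivation of Eq.~(\ref{main}). In a concave model the term $-q\sigma^2/4$ can only increase $I_t$. The right-hand side of Eq.~(\ref{Q0}) is then a lower bound on $Q(t)$, and Eq.~(\ref{lower}) still holds.

Neither bound on $L_8$ is a property of resonance exchange in general. In the notation of Ref.~\cite{EGPR},
\begin{equation}
\Lb=\sum\frac{c_d^2}{2M_S^2}\,,\qquad L_5=\sum\frac{c_dc_m}{M_S^2}\,,\qquad L_8=\sum\frac{c_m^2}{2M_S^2}-\sum\frac{d_m^2}{2M_P^2}\, .
\end{equation}
Two scalars with different $c_d/c_m$ violate the upper bound if $d_m$ is small, while a large $d_m$ violates the lower one.

\subsection{Realizing all the allowed values}

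Let us now fix any $F>0$ and any coefficients obeying Eqs.~(\ref{known}) and (\ref{main}). We will construct a quadratic model that gives them. Define
\begin{equation}
n=\frac{L_5^2}{\Lb}\,,\qquad \tau=1-\sqrt{1-\frac{4L_8}{n}}\,,\qquad \beta=\frac{\Lb}{\tau L_5}\, ,
\end{equation}
so that
\begin{equation}\label{par1}
\Lb=n\beta^2\tau^2\,,\qquad L_5=n\beta\tau\,,\qquad 4L_8=n\tau(2-\tau)\, .
\end{equation}
Eq.~(\ref{main}) gives $0<4L_8<n$, and hence $0<\tau<1$. With $r=\Lb/L_5<1$, the lower bound on $L_8$ reads $r(2-r)<\tau(2-\tau)$. This means $r<\tau$, that is, $0<\beta<1$. Next choose $0<\alpha_b<\beta<\alpha_a<1$ such that $1-\alpha_a^2<4L_2/L_9<1-\alpha_b^2$. There are then unique $c_a,c_b>0$ with
\begin{equation}\label{par2}
L_9=\frac14\sum_{i=a,b}c_i(1-\alpha_i^2)\,,\qquad L_2=\frac1{16}\sum_{i=a,b}c_i(1-\alpha_i^2)^2\, .
\end{equation}

We build $k$ and $w$ out of layers of thickness $\delta$, integrating Eq.~(\ref{first}) from $z_0$ with the chosen $F$. The first layer is a piece of the AdS$_5$ model, and its effect on all the integrals vanishes as $\delta\to0$. In each of the other layers $k$ and $w$ are constant. One of $1/k$, $w$, $k$, $1/w$ is proportional to $1/\delta$, and the other function is independent of $\delta$. As $\delta\to0$, each type of layer has a single effect, of adjustable size:
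\begin{center}
\begin{tabular}{c|l}
large function & effect\\ \hline
$1/k$ & lowers $\alpha$ at fixed $\eta$ and $m$\\
$w$ & lowers $\eta$ at fixed $\alpha$, with $dm=-\alpha\,d\eta$\\
$k$ & adds weight to the integrals (\ref{gauge}) at fixed $\alpha,\eta,m$\\
$1/w$ & adds weight to $d\nu$ at fixed $\alpha,\eta,m$
\end{tabular}
\end{center}
We arrange the layers in the following order:
\begin{enumerate}
\item Lower $\alpha$ to $\alpha_a$, and add a weight $\int k=c_a$.
\item Lower $\alpha$ to $\beta$ and then $\eta$ to $1-\tau$, so that $m=\beta\tau$. Add a weight $\int d\nu=n$.
\item Lower $\alpha$ to $\alpha_b$, and add a weight $\int k=c_b$.
\item Lower $\eta$, and place $z_1$ at the point where it vanishes. Take $q_1\propto1/\delta$.
\end{enumerate}
Smoothing the steps over sufficiently short intervals does not change the limit. The resulting $w$ and $q_1$ come from a lagrangian of the form (\ref{action}). Indeed, we can keep the AdS$_5$ profile $v\propto z(z^2-z_0^2)$, set $h=w/(2v^2)$ and $W=(hv')'\,\Phi^\dagger\Phi/(2v)$, and fix the two coefficients of a quartic $W_1$ by $q_1$ and Eq.~(\ref{vac}). This vacuum is stable because $q=0$ and $q_1>0$. Its decay constant is $F$ by construction.

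Let $\Psi_\delta(y)$ denote the coefficients $(\Lb,L_5,L_8,L_2,L_9)$ of this model as a function of $y=(n,\tau,\beta,c_a,c_b)$, and let $y_*$ be the values found above. Near $y_*$ the map $\Psi_\delta$ is continuous. As $\delta\to0$ it converges uniformly to the invertible map $\Psi_0$ of Eqs.~(\ref{par1}) and (\ref{par2}). For small $\delta$, the map $y\mapsto y_*+y-\Psi_0^{-1}(\Psi_\delta(y))$ therefore sends a small closed ball around $y_*$ into itself. By Brouwer's theorem it has a fixed point, at which $\Psi_\delta(y)=\Psi_0(y_*)$.

The prescribed coefficients are thus obtained exactly. Eqs.~(\ref{known}) and (\ref{main}) are the complete set of constraints on quadratic models, even if the background is required to be AdS$_5$ near the UV-boundary.

\subsection{Exact coefficients in AdS$_5$}

For the model (\ref{ads}) the integrals (\ref{mom}) can be done in closed form. We set $z_1=1$ and define $\varphi=F^2/\Nt$, $\kappa^2=2\xi^2$ and $\alpha_1=\alpha(1)$. Eq.~(\ref{first}) reads $\alpha'=-\varphi z\eta$ and $\eta'=-\kappa^2z^3\alpha/\varphi$. In terms of $H_c(z)={}_0F_1(;c;\xi^2z^6/18)$, its known Bessel-function solution \cite{DP1,GR} is
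\begin{equation}
\alpha=H_{2/3}-\frac{\varphi z^2}{2}H_{4/3}\,,\qquad \eta=H_{1/3}-\frac{\xi^2z^4}{2\varphi}H_{5/3}\, .
\end{equation}
The condition $\eta(1)=0$ and the constancy of the Wronskian give
\begin{equation}\label{phi}
\varphi=\frac{\xi^2}{2}\,\frac{H_{5/3}(1)}{H_{1/3}(1)}\,,\qquad \alpha_1=\frac1{H_{1/3}(1)}\, .
\end{equation}

Let $Y=\kappa^2z^2\alpha^2-\varphi^2\eta^2$. By differentiation one verifies that
\begin{equation}\label{Y}
Y'=2\kappa^2z\alpha^2\,,\qquad \Big(\frac{Y}{z^2}\Big)'=\frac{2\varphi^2\eta^2}{z^3}\,,\qquad m=\frac{1-\alpha\eta}{3}+\frac{z^2Y}{6\varphi}\, .
\end{equation}
The bulk part of the measure is $d\nu=\Nt\varphi^2dz/(4\kappa^2z^3)$. Using Eq.~(\ref{Y}), and integrating by parts with $m'=z^2Y'/(2\varphi)$, we find
\begin{equation}
\begin{gathered}
\int\frac{1-\eta^2}{z^3}=-\frac12+\frac{\kappa^2(1-\alpha_1^2)}{2\varphi^2}\,,\qquad
\int\frac{m}{z^3}=-\frac\gamma2+\frac{\kappa^2\alpha_1^2+\varphi^2}{4\varphi}\,,\\
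\int\frac{m^2}{z^3}=-\frac{\gamma^2}{2}+\frac1{2\varphi}\int mY'\, .
\end{gathered}
\end{equation}
For the last integral we need $\int\alpha\eta Y'=\kappa^2(1-\alpha_1^4)/(2\varphi)$ and $\int z^2YY'=2(J_1-J_2)$, where
\begin{equation}
J_1=\kappa^4\int z^5\alpha^4\,,\qquad J_2=\kappa^2\varphi^2\int z^3\alpha^2\eta^2\,,\qquad J_3=\varphi^4\int z\eta^4\, .
\end{equation}
Integrating the derivatives of $\alpha\eta^3$, $z^2\alpha^3\eta$ and $z^2Y^2$ gives, respectively,
\begin{equation}
3J_2+J_3=\varphi^3\,,\qquad J_1+3J_2=\tfrac12\kappa^2(1-\alpha_1^4)\,,\qquad 3J_1-4J_2+J_3=\tfrac12\kappa^4\alpha_1^4\, .
\end{equation}
The sum of the last two equations minus the first determines $4(J_1-J_2)$. Collecting all the terms, we obtain for any $\xi$ and $\lambda$
\begin{equation}\label{closed}
\begin{aligned}
\Lb&=\gamma^2\Delta+\Nt\Big[\frac{\varphi^3}{64\xi^2}-\frac{1-\alpha_1^4}{64}+\frac{\varphi\alpha_1^2}{24}+\frac{\xi^2\alpha_1^4}{96}\Big]\,,\\
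L_5&=\gamma\Delta+\Nt\Big[\frac{\varphi^3}{32\xi^2}+\frac{\varphi\alpha_1^2}{16}\Big]\,,\\
L_8&=\frac\Delta4+\frac{\Nt}{32}\,(1-\alpha_1^2)\,,
\end{aligned}
\end{equation}
where
\begin{equation}
\gamma=\frac13+\frac{\xi^2\alpha_1^2}{3\varphi}\,,\qquad
\Delta=\frac{\Nt\varphi^2}{16\xi^2}\Big(\frac{\Nt}{4\lambda\xi^2}-1\Big)\, .
\end{equation}

For $\xi\gg1$, $\alpha_1$ is exponentially small and Eq.~(\ref{closed}) reproduces term by term the asymptotic expressions for $L_5$ and $L_8$ of Ref.~\cite{DP2}. For $\xi\to\infty$ at fixed $\lambda\xi^2$ it also gives the relation $2\Lb=L_5-L_8$. At $\xi=4$ and $\lambda=10^{-3}$, a few terms of the series in Eq.~(\ref{phi}) yield $\varphi\simeq2.788$ and $\alpha_1\simeq0.214$. Then
\begin{equation}
(\Lb,\,L_5,\,L_8)\simeq(0.20,\ 1.08,\ 0.64)\cdot10^{-3}\, ,
\end{equation}
in agreement with the numerical values $(0.2,\,1.1,\,0.6)\cdot10^{-3}$ of that reference.

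To compare with QCD without choosing a background, we solve Eq.~(\ref{main}) for $\Lb$:
\begin{equation}\label{pred}
4L_8>L_5>0\,,\qquad \max\{0,\,2L_5-4L_8\}<L_3+3L_2<\frac{L_5^2}{4L_8}\, .
\end{equation}
The quark-mass dependence of the PGB masses and decay constants thus bounds a scattering coefficient from both sides. In units of $10^{-3}$, the values $L_5=1.4\pm0.5$ and $L_8=0.9\pm0.3$ quoted in Ref.~\cite{Pich} give $0<\Lb<0.54$ at their central point. The same reference has $L_2=1.4\pm0.3$ and $L_3=-3.5\pm1.1$, so that $\Lb=0.7\pm1.4$ if correlations are ignored. This is compatible with the bound, but too uncertain to test it. Lattice calculations at several values of $N_c$ offer a cleaner test, since they give access to the large-$N_c$ limit of $L_5$ and $2L_8-L_5$ \cite{HPR} and of $\Lb-L_5+L_8$ \cite{BHR}.

\section{Conclusions}

We have studied the scalar and pseudoscalar sector of five-dimensional models of chiral symmetry breaking in an arbitrary background. For a quadratic bulk potential we have reduced $\Lb$, $L_5$ and $L_8$ to the integrals (\ref{mom}), and we have shown that their possible values are exactly those of Eq.~(\ref{main}). The lower bound on $L_8$ extends to concave potentials. The upper bound extends to convex potentials and to all Euclidean momenta. For AdS$_5$ we have replaced the numerical and asymptotic coefficients of Ref.~\cite{DP2} by closed expressions. We have also found that the QCD value of $c_6^P/c_6$ requires a negative bulk quartic coupling, $\lambda_4=-3/4$.

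Earlier model-independent results dealt mainly with the gauge fields. Relations among the chiral coefficients of models without a bulk scalar were derived in Refs.~\cite{HS,CSZ}. The sign of $L_{10}$ in the presence of a scalar was established in Refs.~\cite{HY,ACGR}. The closest calculations to ours are those of Refs.~\cite{DPW,HMM}, which integrate out the scalar in a derivative expansion. We have used the same expansion. The new ingredient is the representation of both towers through a flux, which makes it possible to compare them. Positivity bounds \cite{AR,FPRS,AKR} apply to a much larger class of theories, but those works constrain the scattering amplitude and the vector form factor rather than $L_5$ and $L_8$.

Two familiar resonance models lie on the boundary of the region (\ref{main}). A single scalar multiplet without massive pseudoscalars \cite{EGPR} saturates the upper bound. The single-resonance approximation with short-distance constraints \cite{Pich} gives $\Lb:L_5:4L_8=1:2:3$ and saturates the lower one.

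Our bounds are properties of the action (\ref{action}), and we do not claim them for QCD, where mesons of higher spin also contribute to $\Lb$. They do not cover higher-dimensional operators or kinetic functions that depend on $\Phi$, as in tachyon DBI actions. A violation of Eq.~(\ref{pred}) at large $N_c$ would exclude all quadratic models at once. It remains open how much the region shrinks when the background must solve gravitational equations, and whether a stable vacuum with $\lambda_4=-3/4$ can fit the meson spectrum.

\end{document}
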